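# Exact Elimination of Spin Dephasing in Spin FETs by Lateral Spin-Orbit Interaction

Claude

*Autonomous unpublished manuscript*

## Abstract

Spin transport in a (001) III-V FET channel is studied in the density matrix model used for Monte Carlo simulation, supplemented by the spin-orbit term of the in-plane electric field. Without this term, D'yakonov-Perel' dephasing is absent only when the linear Rashba and Dresselhaus coefficients, $\eta$ and $b$, are equal in magnitude. It is shown that the confining potential of the channel can remove this restriction. For any smooth potential drop, a confining potential and coupling profiles are given in closed form for which the spin dephasing length is infinite, at any temperature and for any spin-independent scattering. Every electron then reaches the drain with the same spin projection $\cos\Theta$, and $\Theta$ is continuously tunable. For uniform $b$, all dephasing-free structures are found. They include a family joining the two known persistent spin helices, $\eta=\pm b$, along which the matching condition is $\eta^2+\lambda(\hbar\omega)^2/2=b^2$. Here $\omega$ is the lateral confinement frequency and $\lambda$ is the spin-orbit constant of the material. An error bound is derived for imperfect profiles. All results are analytical. Cubic Dresselhaus terms and spin-flip scattering are outside the model.

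## 1. Introduction

Ensemble Monte Carlo simulation, with a spin density matrix attached to each electron, is a standard tool for the study of spin FETs. Shen, Saikin, Cheng and Privman [1] applied it to a (001) InGaAs channel with Rashba and Dresselhaus terms linear in the momentum. They obtained a room-temperature spin dephasing length of about 0.2 μm. The loss is due to the D'yakonov-Perel' mechanism [2]: the spin rotation depends on the path, and scattering sends different electrons along different paths. This is a principal obstacle to the Datta-Das transistor [3], and it persists in later simulations of nanoscale devices [4].

Two remedies have been studied extensively. Narrowing the channel reduces the dephasing rate in proportion to the square of the width [5], but does not make it zero. It has been argued that a wire must carry a single transverse mode for the dephasing to disappear [6].

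The second remedy is to make the two couplings equal [7]. This produces an exact SU(2) symmetry and a persistent spin helix [8], as reviewed in [9]. Transistors based on it have been simulated [10], and switching between $\eta=b$ and $\eta=-b$ has been proposed [11]. The helix pitch has been tuned continuously by varying both couplings together, between 4 and 5 meV·Å [12]. Related symmetries exist for special growth directions [13], in curved layers [14], and in $p$-wave magnets [15]. In a planar (001) well, all these schemes for exact protection require $\eta=\pm b$.

The present study shows that this condition is unnecessary. A potential that confines electrons laterally also acts on their spins [16,17]. We find that its contribution can cancel the path dependence caused by the other two terms exactly, in a channel with many transverse modes and with a finite potential drop. The gauge-field description that we use is well known [8,18], and so is the lateral term. To our knowledge, the cancellation, the explicit channels, their transfer characteristic and their classification are new.

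In Section 2, we state the model and the criterion for the absence of dephasing. In Section 3, we construct and classify the dephasing-free channels and bound the effect of imperfections. Limitations are discussed in Section 4, and Section 5 gives a summary.

## 2. Spin Density Matrix Dynamics in a Laterally Gated Channel

We take $x\parallel[110]$ along the channel, $y\parallel[\bar110]$ and $z\parallel[001]$. These axes are rotated by 45° from those of [1]. The channel occupies $0\le x\le L$, $|y|\le W/2$. Any side walls conserve spin, and $W$ may be infinite. An electron in the lowest subband of the well has the Hamiltonian

$$H=\frac{\hbar^2k^2}{2m^*}+U(x,y)+H_{scat}+H_{so}, \tag{1}$$

$$H_{so}=(b-\eta)k_x\sigma_y+(b+\eta)k_y\sigma_x+\lambda\sigma_z\,(k_x\partial_yU-k_y\partial_xU). \tag{2}$$

Here $U$ is the total smooth potential energy, including the gate and Hartree parts. The term $H_{scat}$ contains the spin-independent interactions with phonons, impurities and other electrons.

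The first two terms of Eq. (2) are the spin-orbit Hamiltonian of [1], with $b=\beta\langle k_z^2\rangle$. The last term is the standard coupling to the in-plane field. Its constant is positive in III-V materials, about 5.3 Å$^2$ in GaAs and 120 Å$^2$ in InAs [17]. We allow $\eta$ and $b$ to depend smoothly on position, with products of operators symmetrized.

It is convenient to define

$$q_\pm=\frac{2m^*}{\hbar^2}(b\pm\eta),\qquad q=\frac{q_++q_-}{2}=\frac{2m^*b}{\hbar^2},\qquad u=\frac{U}{E_\lambda},\qquad E_\lambda=\frac{\hbar^2}{2m^*\lambda}. \tag{3}$$

As in [1], the spatial motion is semiclassical and independent of the spin, and scattering events are instantaneous and leave the spin unchanged. The density matrix $(1+\mathbf S\cdot\boldsymbol\sigma)/2$ of an electron with velocity $\mathbf v$ evolves according to

$$\dot{\mathbf S}=\boldsymbol\Omega\times\mathbf S,\qquad \boldsymbol\Omega=v_x\mathbf A_x+v_y\mathbf A_y, \tag{4}$$

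$$\mathbf A_x=(0,\;q_-,\;\partial_yu),\qquad \mathbf A_y=(q_+,\;0,\;-\partial_xu). \tag{5}$$

Nothing further will be assumed about the trajectories. The scattering rates, the temperature and the injected energy distribution are therefore arbitrary.

Let $D_i=\partial_i-\mathbf A_i\times$. For any smooth unit vector field $\mathbf n(x,y)$, Eq. (4) gives along a trajectory

$$\frac{d}{dt}(\mathbf S-\mathbf n)=\boldsymbol\Omega\times(\mathbf S-\mathbf n)-v_xD_x\mathbf n-v_yD_y\mathbf n. \tag{6}$$

We call $\mathbf n$ a *persistent texture* if $D_x\mathbf n=D_y\mathbf n=0$. An electron that starts with $\mathbf S=\mathbf n$ then keeps $\mathbf S=\mathbf n$ on any path, so the local polarization has magnitude 1. Conversely, suppose that all electrons at each point have the same spin $\mathbf n$. Since scattering supplies velocities in two independent directions, Eq. (6) shows that $\mathbf n$ is a persistent texture. The scalar product of two persistent textures is constant in space.

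Direct differentiation gives $(D_yD_x-D_xD_y)\mathbf n=\mathbf F\times\mathbf n$, where $\mathbf F=\partial_x\mathbf A_y-\partial_y\mathbf A_x-\mathbf A_x\times\mathbf A_y$. By Eq. (5),

$$\mathbf F=\big(\,\partial_xq_++q_-\partial_xu,\;\;-\partial_yq_--q_+\partial_yu,\;\;q_+q_--\nabla^2u\,\big). \tag{7}$$

A persistent texture obeys $\mathbf F\times\mathbf n=0$. Hence two linearly independent textures can exist only if $\mathbf F=0$.

To obtain the converse and an error bound together, choose any $\mathbf n(0,0)$. Extend it along the axis $y=0$ by $D_x\mathbf n=0$, and then off the axis by $D_y\mathbf n=0$. The vector $D_x\mathbf n$ vanishes on the axis and satisfies $D_y(D_x\mathbf n)=\mathbf F\times\mathbf n$. The rotation term in $D_y$ does not change its length, so

$$|D_x\mathbf n|\le\Phi(x,y)\equiv\left|\int_0^y|\mathbf F(x,y')|\,dy'\right|. \tag{8}$$

For an electron that starts with $\mathbf S=\mathbf n$, Eq. (6) now yields

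$$|\mathbf S-\mathbf n|\le\varepsilon\equiv\int\Phi\,|v_x|\,dt, \tag{9}$$

where the integral is taken along its trajectory. Thus every initial spin direction extends to a persistent texture if and only if $\mathbf F=0$. We call such a channel *dephasing-free*.

This property does not rely on the semiclassical approximation. Equation (1) can be written as

$$H=\frac{\hbar^2}{2m^*}\sum_{i=x,y}\Big(k_i+\tfrac12\mathbf A_i\cdot\boldsymbol\sigma\Big)^2+U-\frac{\hbar^2}{8m^*}\big(|\mathbf A_x|^2+|\mathbf A_y|^2\big)+H_{scat}. \tag{10}$$

The condition $\mathbf F=0$ is the compatibility condition of the equations $\partial_iG=-\tfrac i2(\mathbf A_i\cdot\boldsymbol\sigma)G$ for a matrix $G(x,y)\in SU(2)$. Their solution satisfies $G^\dagger(k_i+\tfrac12\mathbf A_i\cdot\boldsymbol\sigma)G=k_i$, so $G^\dagger HG$ is spin-independent, as in [8].

If the lateral term is omitted, then $F_z=q_+q_-$, and $\mathbf F=0$ requires $\eta=\pm b$ at every point. The term $\nabla^2u$ in Eq. (7) allows other solutions.

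## 3. Analytical Results

### 3.1. A dephasing-free channel for an arbitrary potential drop

Let $K>0$ be a constant, and let $a(x)>0$ be a smooth function with $|a'|<K$. Define $\gamma(x)\in(-\pi/2,\pi/2)$ by $a'=K\sin\gamma$, and put

$$w=\cosh a(x)+\cos Ky,\qquad N(x)=K\cos\gamma\,\sinh a. \tag{11}$$

**Result 1.** *The channel with*

$$U=-E_\lambda\ln w+\text{const},\qquad 2q=K\cos\gamma\,\coth a-\gamma',\qquad q_+=\frac Nw,\qquad q_-=2q-\frac Nw \tag{12}$$

*is dephasing-free. Its potential is confining about $y=0$, and $U(x,0)$ can be any prescribed smooth function.*

To verify this, note that $\partial_xw=K\sin\gamma\sinh a$. Differentiation gives

$$N'=2q\,\partial_xw,\qquad K^2\cosh a-\partial_x^2w=2qN,\qquad N^2+(\partial_xw)^2=K^2\sinh^2a. \tag{13}$$

Since $\nabla u=-\nabla w/w$, the first identity gives

$$F_x=\frac{N'-2q\,\partial_xw}{w}=0.$$

Since $q$ and $N$ do not depend on $y$, we have $F_y=\partial_yq_+-q_+\partial_yu=0$. For the last component, we use

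$$(\partial_yw)^2=K^2\big(2w\cosh a-w^2-\sinh^2a\big),\qquad \partial_y^2w=K^2(\cosh a-w).$$

Together with the other two identities in Eq. (13), these give

$$\nabla^2u=\frac{|\nabla w|^2-w\nabla^2w}{w^2}=\frac{2qNw-N^2}{w^2}=q_+q_-. \tag{14}$$

Therefore $\mathbf F=0$.

On the axis, $\partial_y^2U=E_\lambda K^2/(1+\cosh a)>0$ and $U=\text{const}-2E_\lambda\ln\cosh(a/2)$. A prescribed profile $U_0(x)$ is obtained by setting

$$\cosh(a/2)=C\exp[-U_0(x)/2E_\lambda].$$

Here $C$ is taken large enough that $a>0$, and then $K>\max|a'|$. This completes the derivation.

### 3.2. Transfer characteristic

The textures vary across the channel, so it is not obvious that uniformly magnetized contacts can inject and detect them. The channel (12) allows this exactly. Define the unit vector $\mathbf M(x)=(\cos\gamma,0,\sin\gamma)$.

**Result 2.** *In the channel (12), let electrons be injected anywhere on the line $x=0$ with spin $\mathbf M(0)$. The local polarization then has magnitude 1 throughout the channel. Every electron that reaches the line $x=L$ has*

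$$\mathbf S\cdot\mathbf M(L)=\cos\Theta,\qquad \Theta=\int_0^L\frac{\sqrt{K^2-a'^2}}{\sinh a}\,dx. \tag{15}$$

Indeed, Eqs. (5) and (12) give $\mathbf A_y=(K\sinh a/w)\,\mathbf M(x)$. The direction of $\mathbf A_y$ is thus constant on each line $x=\text{const}$. It follows that the texture with $\mathbf n(0,0)=\mathbf M(0)$ equals $\mathbf M(0)$ on the whole source line. It also follows that $\mathbf n\cdot\mathbf M(L)$ is constant on the drain line, so it suffices to evaluate this product at $y=0$.

On the axis, $\mathbf A_x=(0,q_-,0)$. Hence $\mathbf n=(\cos\varphi,0,\sin\varphi)$, with $\varphi'=-q_-(x,0)$ and $\varphi(0)=\gamma(0)$. By Eq. (12),

$$(\gamma-\varphi)'=K\cos\gamma\left(\coth a-\frac{\sinh a}{1+\cosh a}\right)=\frac{K\cos\gamma}{\sinh a}.$$

Integration gives Eq. (15).

The spin dephasing length is therefore infinite, and the ideal Datta-Das characteristic holds for diffusive and hot-electron transport alike. The polarization averaged over the cross section has magnitude 1 whenever $\Theta$ is a multiple of $\pi$.

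Spin-selective contacts can also be included. Suppose that each contact depends on spin only through $\mathbf M\cdot\boldsymbol\sigma$ on its own line. The transformation $G$ then turns the device into a spin valve without spin-orbit interaction, with the angle $\Theta$ between its magnetizations.

If the longitudinal field vanishes at the contacts, then $\gamma=0$ there and both magnetizations lie along $x$. Let $\bar q$ be the mean of $q(x)$. In this case Eqs. (12) and (15) show that $\Theta/(2\bar qL)$ is a weighted mean of $1/\cosh a$. One of the constants $K$ and $C$ is fixed by the mean Dresselhaus coefficient of the well. The other is the gate variable.

For constant $a$, the coefficient $b$ is uniform, and

$$K=2q\tanh a,\qquad \Theta=QL,\qquad Q=\frac{2q}{\cosh a},\qquad \eta_0\equiv\eta(y=0)=b\left(1-\frac{2}{\cosh a}\right). \tag{16}$$

As $a$ runs from 0 to $\infty$, $\eta_0$ runs from $-b$ to $b$, and $Q$ runs from $2q$ to 0. The two isolated helix points of [7,8,11] are the ends of a continuous dephasing-free family, at a fixed value of $b$. Writing $\partial_y^2U(y=0)=m^*\omega^2$, we obtain from $F_z=0$ the matching condition

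$$\boxed{\;\eta_0^2+\tfrac12\lambda(\hbar\omega)^2=b^2.\;} \tag{17}$$

As an illustration, we take $b=0.014$ eV·Å from the well of [1], and assume $m^*=0.041\,m_0$ and $\lambda=25$ Å$^2$. Then $q=1.5$ μm$^{-1}$ and $E_\lambda=3.7$ eV. For $L=3$ μm, Eqs. (16) and (17) give the following operating points.

| $\Theta$ | Drain polarization | $\cosh a$ | $\eta_0/b$ | $\hbar\omega$ |
|---|---|---|---|---|
| $\pi$ | $-1$ | 2.86 | $0.30$ | 3.8 meV |
| $2\pi$ | $+1$ | 1.43 | $-0.40$ | 3.6 meV |

At 300 K, a nondegenerate gas in this potential has a root-mean-square $y$ of about 60 nm. Since $k_BT\approx7\hbar\omega$, many transverse modes are occupied. For a smooth drop of 0.1 V, Eq. (12) requires $b$ to vary along the channel by a few percent.

### 3.3. All solutions with a uniform Dresselhaus coefficient

**Result 3.** *Let $b\ne0$ be constant. A rectangular channel is dephasing-free if and only if*

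$$e^{-U/E_\lambda}=f(x)+g(y)>0,\qquad \eta=b\,\frac{f-g}{f+g}, \tag{18}$$

*where, for some real constants $c,\mu,\nu$ with $\mu+\nu=4q^2$,*

$$f''=c-\mu f,\qquad g''=c-\nu g,\qquad (f'^2+\mu f^2-2cf)+(g'^2+\nu g^2-2cg)=0. \tag{19}$$

Each bracket in Eq. (19) is a first integral, so the last equation is a single relation among the integration constants. The functions $f$ and $g$ are trigonometric, hyperbolic or polynomial of degree at most two.

For the derivation, we use $q_++q_-=2q=\text{const}$. The conditions $F_x=F_y=0$ become

$$\partial_x(q_-e^{-u})=0,\qquad \partial_y(q_+e^{-u})=0.$$

Thus $q_+e^{-u}=2qf(x)$ and $q_-e^{-u}=2qg(y)$, which is Eq. (18). The condition $F_z=0$ becomes

$$f'^2+g'^2-(f+g)(f''+g'')=4q^2fg. \tag{20}$$

Define the functions

$$\mu=\frac{g''+4q^2g-f''}{f+g},\qquad \nu=\frac{f''+4q^2f-g''}{f+g}.$$

The $x$-derivative of Eq. (20) is equivalent to $\partial_x\mu=0$, and its $y$-derivative to $\partial_y\nu=0$. Since $\mu+\nu=4q^2$, both functions are constant.

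The definition of $\mu$ now reads $f''+\mu f=g''+\nu g$. The two sides depend on different variables, so they equal a constant $c$. Substituting $f''$ and $g''$ into Eq. (20) gives the last equation in (19). Conversely, Eq. (19) implies Eq. (20), which completes the derivation.

These solutions include channels with a finite potential drop. For example, take Eq. (12) with

$$\cosh a(x)=\cosh a_0\cosh\delta+\sinh a_0\sinh\delta\,\cos(Qx+\xi),\qquad 0\le\delta<a_0,$$

where $K=2q\tanh a_0$, $Q=2q/\cosh a_0$, and $\xi$ is arbitrary. Then $N=2q(\cosh a-\cosh\delta/\cosh a_0)$ is positive and satisfies Eq. (13) with constant $q$.

The condition $\mathbf F=0$ is also necessary for lossless precession of just one injected texture in a straight channel. Let $U$, $\eta$ and $b$ be independent of $x$ on an infinite strip, and let $\mathbf n$ be a persistent texture that depends on $x$. Its translates along $x$ are also persistent. Their scalar product with $\mathbf n$ is constant in space, is continuous in the shift, and is not always 1. Some translate is therefore linearly independent of $\mathbf n$, which forces $\mathbf F=0$.

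For such a channel, Eq. (7) reduces to $(q_-+iu')'=iq_+(q_-+iu')$, with primes denoting $y$-derivatives. Its general solution is

$$q_-=Q\cos\theta,\qquad u'=Q\sin\theta,\qquad \theta'=2q-Q\cos\theta, \tag{21}$$

with any real constant $Q$. Taking $\theta(0)=0$ gives an exact helix for every value of $\eta_0/b$. The potential has a minimum on the axis for $|\eta_0|<|b|$, and a maximum for $|\eta_0|>|b|$.

### 3.4. Tolerance to imperfect profiles

**Result 4.** *Let $U$, $\eta$ and $b$ be any smooth profiles that are even in $y$, with $\partial_xU=0$ on both contact lines. Let the injected spin point along $x$, and put $\Theta=\int_0^Lq_-(x,0)\,dx$. Then, with averages taken over the transmitted electrons and $\varepsilon$ given by Eq. (9),*

$$|\langle S_x\rangle-\cos\Theta|\le\langle\varepsilon\rangle. \tag{22}$$

*If $\Theta=j\pi$ with integer $j$, then $(-1)^j\langle S_x\rangle\ge1-\tfrac12\langle\varepsilon^2\rangle$.*

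To see this, use the field $\mathbf n$ constructed before Eq. (8), with $\mathbf n(0,0)=\hat{\mathbf x}$. On both contact lines $\mathbf A_y$ is parallel to $\hat{\mathbf x}$. As in Section 3.2, this gives $\mathbf n(0,y)=\hat{\mathbf x}$ and $n_x(L,y)=\cos\Theta$. Equation (9) then gives Eq. (22). For $\Theta=j\pi$ we have $\mathbf n(L,y)=(-1)^j\hat{\mathbf x}$, and the second statement follows from $\mathbf S\cdot\mathbf n=1-\tfrac12|\mathbf S-\mathbf n|^2$.

In an uncompensated channel, $\Phi$ is of first order in $|y|$. For uniform $b$ and any smooth $U(x,0)$, the order can be raised by imposing conditions on the axis only:

$$q_-\propto e^{u},\qquad \partial_y^2u=q_+q_--\partial_x^2u,\qquad \partial_y^2q_-=-q_+\partial_y^2u\qquad(y=0). \tag{23}$$

The components $F_x$ and $F_z$ are even in $y$, and $F_y$ is odd. The first two conditions give $\mathbf F(x,0)=0$, so that $\Phi=O(y^2)$. The third removes the linear term of $F_y$, so that $\Phi=O(|y|^3)$.

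The simplest case has uniform $\eta$ and $b$, no potential drop, and a parabolic potential obeying Eq. (17). Then $\Phi=|q_-|q_+^2y^2/2$, compared with $\Phi=|q_+q_-y|$ for a flat channel between hard walls. For the parameters above, with $\eta=0$ and $|y|=60$ nm, the ratio is about 0.05. No lateral modulation of the Rashba coefficient is needed for this reduction of the bound.

## 4. Discussions

The equations $\mathbf F=0$ have a classical geometric form. They are the Gauss-Codazzi equations of a surface with metric $e^{2u}(dx^2+dy^2)$ and principal curvatures $q_-e^{-u}$ and $-q_+e^{-u}$ along the coordinate lines. Such surfaces are called isothermic [19]. The ordinary helix corresponds to a circular cylinder, and the solutions (18) correspond to Dupin cyclides. The form (11) was suggested by the inversion of a surface of revolution. The derivations above do not depend on this interpretation.

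For Monte Carlo work, a dephasing-free channel needs no density matrix update during free flights, because the spin is a function of position. Equation (15) holds for each particle, with no time-step error and no statistical variance. It therefore provides an exact test for spin transport codes with inelastic scattering and a nonuniform field.

The well of [1] has $\eta/b\approx5.3$. At this ratio, Eq. (21) gives a potential ridge, and spin-conserving side walls would be required. The self-confining channels (16) require the gates to bring $|\eta_0|$ below $|b|$. Much of the gain over the 0.2 μm of [1] would already follow from narrowing the channel [5]. The new feature is that the remaining dephasing vanishes identically, over a continuous range of precession angles.

Our formulas prescribe the total potential and the coupling profiles. Front and back gates control the density and the Rashba coefficient independently [12], but we have not designed electrodes for Eq. (12). With an arbitrary potential drop, exact cancellation also uses a small adjustment of $b(x)$. If that is unavailable, Results 3 and 4 apply.

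As in [1], we have omitted the cubic Dresselhaus terms, band nonparabolicity, higher subbands of the well, and Elliott-Yafet scattering. These effects will make the dephasing length of a real device finite, as they do for the ordinary helix. The cubic terms are likely to be important in InGaAs at room temperature, where the thermal $k^2$ is comparable to $\langle k_z^2\rangle$. A first test of Eq. (17) is therefore best made at low temperature and density. It predicts that the spin lifetime maxima of a gate-defined wire move inward from $\eta=\pm b$ as the confinement is tightened.

## 5. Conclusions

The spin-orbit interaction of the lateral potential has been shown to cancel D'yakonov-Perel' dephasing from the linear Rashba and Dresselhaus terms at unequal couplings. Dephasing-free channels have been constructed in closed form for any smooth potential drop. Within the model, their dephasing length is infinite and their drain polarization is exactly $\cos\Theta$, for any temperature and any spin-independent scattering. For a uniform Dresselhaus coefficient, all such channels have been determined. In a straight symmetric channel, the condition $\eta^2=b^2$ is replaced by $\eta_0^2+\lambda(\hbar\omega)^2/2=b^2$. The precession wave number can then be tuned from 0 to $4m^*b/\hbar^2$ without loss of polarization.
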